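\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{Theo}{\bf THEOREM}
\newtheorem*{Cor}{\bf COROLLARY}
\newtheorem{Lem}{\bf LEMMA}
\theoremstyle{definition}
\newtheorem*{Def}{\bf DEFINITION}
\theoremstyle{remark}
\newtheorem*{Rem}{\bf Remark}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dive}{div}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}

\title{\bfseries Rigidity of HKT Structures\\ on Nilmanifolds}
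\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A compact HKT manifold with trivial canonical bundle which maps to a
  nilmanifold with non-zero degree is itself a nilmanifold, and its
  hypercomplex structure is left-invariant and abelian.
\end{abstract}

\section*{Introduction}

Let $M$ be a hypercomplex manifold, with complex structures $I$, $J$ and
$K=IJ=-JI$. Banos and Swann showed in \cite{BS} that the HKT metrics on $M$
are exactly those given locally by the quaternionic Hessian of a function.
Compact HKT manifolds with holomorphically trivial canonical bundle are thus
the quaternionic counterpart of Calabi--Yau manifolds.

In K\"ahler geometry, Yau's theorem and the Bochner technique tie the
topology of a Calabi--Yau manifold to its geometry. Neither tool is
available here. The quaternionic Calabi conjecture of Alesker and Verbitsky
\cite{AV} is open, and so is Verbitsky's conjecture \cite{V4} that these
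manifolds carry balanced HKT metrics. Moreover, such metrics need not be
Ricci-flat.

The basic examples with torsion are \emph{nilmanifolds}
$\Gamma\backslash G$, where $G$ is a simply connected nilpotent Lie group
and $\Gamma$ is a lattice. A left-invariant hypercomplex structure is called
\emph{abelian} if
\begin{equation*}
  [IX,IY]=[JX,JY]=[X,Y]
\end{equation*}
on the Lie algebra. Extending work of Dotti and Fino \cite{DF}, Barberis,
Dotti and Verbitsky proved in \cite{BDV} that a left-invariant hypercomplex
structure on a nilmanifold has trivial canonical bundle, and that it admits
an HKT metric if and only if it is abelian.

Their theorem assumes invariance, whereas its K\"ahler model, due to Benson
and Gordon \cite{BG} and Hasegawa \cite{H}, does not. Outside K\"ahler
geometry the assumption is a serious one. Even a torus carries non-invariant
complex structures, and Catanese asked whether one of them can have trivial
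canonical bundle (see \cite{C2} and \cite{COP}). Pipitone Federico and
Verbitsky \cite{PV} excluded exotic hypercomplex structures when $(M,I)$ is
already known to be a complex torus. So we ask: \emph{does the topology of a
nilmanifold force an HKT structure with trivial canonical bundle to have
invariant complex structures?} We prove that it does, in every dimension. It
is even enough that $M$ maps to a nilmanifold with non-zero degree.

The proof starts from the fact that an exact anti-self-dual form on a
compact four-manifold vanishes. In higher dimensions such a form must still
be degenerate, and its kernel is a hypercomplex foliation. We apply this to
the differentials of the $(1,0)$-forms killed by $\partial$ and
$\partial_J$. These forms define a Gauss map. We show that this map is
rational along the leaves, hence constant along them by Poincar\'e
recurrence. Repeated use of global potentials links the forms to the
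nilpotent group and lets us conclude that the Gauss map is constant
everywhere.

Several ideas are borrowed. The choice of gauge in Lemma~\ref{map} follows
Goldman and Millson \cite{GM}. The Gauss map is treated as for subvarieties
of complex tori \cite{GH}, and the form of maximal rank is used as by Duflo
and Vergne \cite{DV}. Playing rationality against recurrence is familiar
from the Borel density theorem \cite{F}.

We obtain Verbitsky's conjecture for the manifolds above. We do not prove
either conjecture in general, and we do not treat HKT structures with
non-trivial canonical bundle.

\section{Global potentials and maps to nilmanifolds}

From now on $M$ is a compact connected HKT manifold of dimension $4n$, and
the canonical bundle of $(M,I)$ is holomorphically trivial. Types of forms
and vectors refer to $I$. We write $\nabla$ for the Obata connection and
$S^2$ for the sphere of complex structures. Quaternionic vector spaces carry
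their complex orientation.

The twistor construction gives $M$ a real analytic structure in which $I$,
$J$, $K$ and hence $\nabla$ are analytic (see \cite{V1}). A property holds
\emph{generically} if it holds outside a proper closed analytic subset. Such
a subset has measure zero.

\subsection{Invariant forms}

An element $\cI\in S^2$ acts on $1$-forms by $\cI\alpha=-\alpha\circ\cI$ and
on all forms multiplicatively. A real $2$-form is \emph{invariant} if it has
type $(1,1)$ for every $\cI\in S^2$.

\begin{Lem}\label{sign}
  Let $F$ be an invariant $2$-form on $\HH^n$. Its kernel is quaternionic.
  If its rank is $4r$, then $(-1)^rF^{2r}$ is a positive volume form on
  $\HH^n/\Ker F$.
\end{Lem}

\begin{proof}
  The first statement is clear. The form $F(X,IY)$ is symmetric, so if
  $F\neq0$ then $F(X,IX)\neq0$ for some $X$. On $\HH X$ the form $F$ is
  non-zero and anti-self-dual, so its square is negative. The
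  $F$-orthogonal complement of $\HH X$ is quaternionic, and we conclude by
  induction.
\end{proof}

On $(p,0)$-forms we have the anticommuting differentials $\partial$ and
$\partial_J=J^{-1}\bar\partial J$, and the antilinear automorphism
$\sigma\beta=J^{-1}\bar\beta$. They satisfy
$\sigma\partial=\partial_J\sigma$ and $\sigma\partial_J=-\partial\sigma$.

For $X\in T^{1,0}$ and $t\in\C$ put $X_t=X+tJX$. For fixed $t$ these vectors
form the $(1,0)$-space of an element of $S^2$, and every element except $-I$
occurs. A real $2$-form is therefore invariant if and only if it vanishes on
all pairs $(X_t,Y_t)$. For a complex $1$-form $\tau$ put $\tau'=\tau^{1,0}$
and $\tau''=J^{-1}\tau^{0,1}$, so that $\tau(X_t)=(\tau'+t\tau'')(X)$. As
$\nabla$ is torsion-free and preserves $I$ and $J$,
\begin{equation}\label{dt}
  d\tau(X_t,Y_t)=\big((\partial+t\partial_J)(\tau'+t\tau'')\big)(X,Y).
\end{equation}

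We will also use that a triholomorphic map $\psi$ between hypercomplex
manifolds is affine. Indeed $B=\nabla d\psi$ is symmetric and $\HH$-linear
in each variable, so $IJB(X,Y)=B(IX,JY)=JIB(X,Y)$ and $B=0$.

\subsection{The $\partial\partial_J$-lemma}

An HKT metric gives a $(2,0)$-form $\Omega$ with $\partial\Omega=0$ which at
each point equals $\sum_{i=1}^n e_i\wedge\sigma e_i$ for some basis
$\{e_i,\sigma e_i\}$ of $\Lambda^{1,0}$ (see \cite{GP}). We need the
following results from \cite{V2}, \cite{V3} and \cite{GLV}.

\begin{Theo}[Verbitsky; Grantcharov, Lejmi, Verbitsky]
  On a compact HKT manifold with holomorphically trivial canonical bundle,
  the holonomy of $\nabla$ lies in $SL(n,\HH)$. A $(p,0)$-form which is
  exact for one of $\partial$, $\partial_J$ and closed for the other is
  $\partial\partial_J$-exact.
\end{Theo}

There is then a parallel $(2n,0)$-form $\Theta$ which is a positive multiple
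of $\Omega^n$ at each point. For $(1,0)$-forms $b_i$, the product
$\bigwedge_{i=1}^n b_i\wedge\sigma b_i$ is a non-negative multiple of
$\Theta$. We put $\vol=\Theta\wedge\bar\Theta$. By Stokes' theorem,
$\int_M\partial\beta\wedge\bar\Theta=0$ for every $(2n-1,0)$-form $\beta$.

The form $\partial\partial_Jg$ is the quaternionic Hessian of the function
$g$. Its trace with respect to a local analytic hyperhermitian metric is an
elliptic operator with analytic coefficients. So $g$ is analytic whenever
$\partial\partial_Jg$ is. By the maximum principle, a function on $M$ with
$\partial\partial_Jg=0$ is constant.

\subsection{Iterated potentials}

Let $E$ be the space of $(1,0)$-forms $a$ on $M$ with
\begin{equation*}
  \partial a=\partial_Ja=0.
\end{equation*}
It is $\sigma$-invariant. It embeds in $H^{1,0}_\partial(M)$, so it is
finite-dimensional. Its elements are analytic, since locally $a=\partial g$
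with $\partial\partial_Jg=0$.

Let $Z\subset E$ be a $\sigma$-invariant subspace. The space
$Z_\R=\{a+\bar a:a\in Z\}$ is stable under $I$ and $J$. By \eqref{dt},
$d\alpha$ is invariant for all $\alpha\in Z_\R$. We write $\Ker Z\subset TM$
for the common kernel of these forms. It is generically a quaternionic
distribution of constant rank. We also put
$\eta_Z=\sum a_i\wedge\sigma a_i$, summed over a basis of $Z$.

\begin{Def}
  Let $R_0$ be the algebra of forms generated by $1$ and $Z$. Let $R_{j+1}$
  be generated by $R_j$ and by $g$, $\partial g$, $\partial_Jg$, for all
  complex functions $g$ on $M$ with $\partial\partial_Jg\in R_j$. We put
  $R(Z)=\bigcup R_j$, and call the functions in $R(Z)$ the \emph{iterated
  potentials} of $Z$.
\end{Def}

Each $R_j$ consists of analytic forms and is stable under $\partial$,
$\partial_J$ and $\sigma$. Since
$\sigma\partial\partial_Jg=\partial\partial_J\bar g$, real functions $g$
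suffice in the definition.

\begin{Lem}\label{liouville}
  Let $g$ be a function on $M$. If $\partial\partial_Jg$ restricts to zero
  on $\Ker Z$ generically, then so does $dg$. In particular, every $1$-form
  in $R(Z)$ vanishes on $\Ker Z$ generically.
\end{Lem}

\begin{proof}
  We may assume that $g$ is real and that $\Ker Z$ has generic codimension
  $4\nu<4n$. The hypothesis says that
  $\partial\partial_Jg\wedge\eta_Z^\nu=0$. Hence
  \begin{equation*}
    0=\int_M\partial\big(g\,\partial_Jg\wedge\eta_Z^\nu\wedge
    \Omega^{n-\nu-1}\big)\wedge\bar\Theta
    =\int_M\partial g\wedge\sigma\partial g\wedge\eta_Z^\nu\wedge
    \Omega^{n-\nu-1}\wedge\bar\Theta.
  \end{equation*}
  The last integrand is non-negative. At a generic point it vanishes only if
  $\partial g$ lies in the span of $Z$. The second statement follows by
  induction on $j$.
\end{proof}

\subsection{A preferred map}

Let $\Gamma\backslash G$ be a nilmanifold with Lie algebra $\g$. A smooth
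map $f\colon M\to\Gamma\backslash G$ lifts to an equivariant map
$\widetilde M\to G$, which we also call $f$. The form $\theta=f^{-1}df$
descends to $M$ and satisfies $d\theta(X,Y)=-[\theta X,\theta Y]$.

\begin{Lem}\label{map}
  Every continuous map $M\to\Gamma\backslash G$ is homotopic to an analytic
  map $f$ for which
  \begin{equation}\label{gauge}
    \theta'=\Ad_h(a+\partial_J\mu)-(\partial h)h^{-1},
    \qquad h=\exp\xi,
  \end{equation}
  where $a\in E\otimes_\R\g$ and $\mu,\xi\colon M\to\g_\C$ have the
  following properties.
  \begin{enumerate}
  \item The form $(dh)h^{-1}$ takes values in $[\g,\g]_\C$.
  \item For an ideal $\n\subset\g$, let $E_\n$ be the smallest
    $\sigma$-invariant subspace containing the components of $a$ modulo
    $\n$. Then the components of $\mu$, $\xi$, $\theta'$ and $\theta''$
    modulo $\n$ lie in $R(E_\n)$.
  \end{enumerate}
\end{Lem}

\begin{proof}
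  Consider smooth maps $s\colon\widetilde M\to G_\C$ which are equivariant
  for the given homomorphism $\pi_1(M)\to\Gamma$. Put $p=(s^{-1}ds)'$ and
  $q=(s^{-1}ds)''$. The Maurer--Cartan equation and \eqref{dt} give
  \begin{equation}\label{MC}
    \partial p+\tfrac12[p,p]=0,\qquad \partial q+\partial_Jp+[p,q]=0.
  \end{equation}

  We first arrange that $\partial_Jp=0$. Let
  $\g=\g^1\supset\g^2\supset\dotsb$ be the lower central series, and suppose
  that $\partial_Jp$ takes values in $\g^j_\C$. Then
  $\partial\partial_Jp=[\partial_Jp,p]$ takes values in $\g^{j+1}_\C$. The
  $\partial\partial_J$-lemma gives $\zeta\colon M\to\g^j_\C$ with
  $\partial_Jp\equiv\partial\partial_J\zeta$ modulo $\g^{j+1}_\C$. Replacing
  $s$ by $s\exp\zeta$ changes $p$ into $p+\partial\zeta$ modulo
  $\g^{j+1}_\C$, so the new $\partial_Jp$ takes values in $\g^{j+1}_\C$.
  After finitely many steps $\partial_Jp=0$.

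  Now $\partial p$ is $\partial_J$-closed. So
  $\partial p=\partial\partial_J\mu$ for some $\mu$, and
  $a=p-\partial_J\mu$ has components in $E$. Define $\xi$ and $h=\exp\xi$ by
  $s=\bar sh^2$. They descend to $M$, and $\bar\xi=-\xi$. Hence $f=sh^{-1}$
  is real. It is equivariant and $G$ is contractible, so it lies in the
  given homotopy class. It satisfies \eqref{gauge}, and
  \begin{equation}\label{q}
    q=\Ad_{h^{-2}}\sigma p+h^{-2}\partial_J(h^2).
  \end{equation}
  Note that $\partial\sigma p=-\sigma\partial_Jp=0$. Modulo $[\g,\g]_\C$,
  equations \eqref{MC} and \eqref{q} therefore give
  $\partial\partial_J\xi=0$. This proves the first property.

  For the second, reduce all equations modulo $\n$. Choose a basis of
  $\g/\n$ in which each component of a bracket depends only on earlier
  components of its arguments. From $p=a+\partial_J\mu$ and
  $\partial\partial_J\mu=-\frac12[p,p]$ we see inductively that the
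  components of $\mu$ and $p$ lie in $R(E_\n)$. By \eqref{q},
  $q^i-2\partial_J\xi^i$ is a polynomial in the components of $\sigma p$ and
  the earlier components of $\xi$ and $\partial_J\xi$. So
  $\partial q^i=-[p,q]^i$ shows inductively that $\xi^i$ and $q^i$ lie in
  $R(E_\n)$. The same then holds for $\theta'$ and
  $\theta''=\sigma\theta'$. Taking $\n=0$ shows that $\theta$, and hence
  $f$, is analytic.
\end{proof}

\section{Rigidity}

Assume now that $\dim G=4n$ and that $f\colon M\to\Gamma\backslash G$ has
non-zero degree. We choose $f$ as in Lemma~\ref{map}. Then
$\theta\colon T_xM\to\g$ is generically an isomorphism. By
Lemma~\ref{liouville} it vanishes on $\Ker E$, so $\Ker E=0$ generically.

Let $e\colon T^{1,0}M\to E^*$ be the evaluation map. Let $M'$ be the dense
open set where both $e$ and $\theta$ are injective. On $M'$ we define the
\emph{Gauss map}
\begin{equation*}
  \cG(x)=e(T^{1,0}_xM)\subset E^*.
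\end{equation*}
We regard $e$ as a $\partial$-closed $(1,0)$-form with values in $E^*$. Then
$e\circ J$ is a $\bar\partial$-closed $(0,1)$-form with the same image
$\cG$. Our aim is to show that $\cG$ is constant.

\subsection{The four-dimensional case}

When $n=1$ the result is contained in Boyer's classification \cite{Bo}, but
the direct argument shows the plan. For $\alpha\in E_\R$ the form
$(d\alpha)^2$ is exact and non-positive, so $d\alpha=0$. The local
primitives of these forms make up a triholomorphic map to a vector space.
Hence the forms are parallel, and as they span $T^*M$ the manifold is a flat
torus. In higher dimensions we must control the kernel of $d\alpha$.

\subsection{Constant vector fields}

Put $C=\bigcap_{x\in M'}\cG(x)$. From now on $Z\subset E$ denotes the
annihilator of $C$, which is $\sigma$-invariant. A $(1,0)$-field $U$ on $M'$
is \emph{constant} if $e(U)$ is a fixed element of $C$. The corresponding
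real fields $u=U+\bar U$ are those on which every form in $E_\R$ is
constant. They form an $\HH$-module $\cc$, which trivialises the
distribution $\cC=\Ker Z$ on $M'$.

For $(1,0)$-fields $U$ and $X$, the equation $\partial e=0$ reads
\begin{equation}\label{closed}
  U\big(e(X)\big)-X\big(e(U)\big)=e([U,X]).
\end{equation}
If $U$ is constant this shows that $U(e(X))\in\cG$. The same argument
applies to $e\circ J$ and $JU$. Hence \emph{$\cG$ is constant along $\cC$}.

\begin{Lem}\label{contract}
  The iterated potentials of $E$ are constant along $\cC$. For a constant
  field $U$, the contraction $\iota_U$ preserves $R(E)$ and anticommutes
  with $\partial$ and $\partial_J$ on it.
\end{Lem}

\begin{proof}
  This is clear on $R_0$. Suppose that it holds on $R_j$, and let
  $\beta=\partial\partial_Jg\in R_j$. Then $b=\iota_U\beta$ lies in $R_j$
  and is killed by both differentials, so $b\in E$. Put
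  $\delta=\sigma b\wedge\eta_E^{n-1}$. Since $\beta\wedge\delta=0$ for
  reasons of degree, $b\wedge\delta=-\beta\wedge\iota_U\delta$. The form
  $\iota_U\delta$ lies in $R_0$, so the right-hand side is
  $\partial$-exact. Thus
  \begin{equation*}
    \int_Mb\wedge\sigma b\wedge\eta_E^{n-1}\wedge\bar\Theta=0,
  \end{equation*}
  and $b=0$. Lemma~\ref{liouville} now shows that $g$ is constant along
  $\cC$. So $\iota_U$ kills $\partial g$, $\partial_Jg$ and
  $\partial\partial_Jg$. The anticommutators of $\iota_U$ with $\partial$
  and $\partial_J$ are derivations vanishing on the generators of
  $R_{j+1}$, and the result follows.
\end{proof}

For constant $U$, equation \eqref{gauge} now gives
\begin{equation}\label{thetaU}
  \theta(U)=\Ad_h\big(a(U)\big),
\end{equation}
where $a(U)$ is a fixed element of $\g_\C$. This function is analytic on $M$
and constant along $\cC$. Applying $\iota_U$ to
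$(\partial+t\partial_J)(\theta'+t\theta'')$ and using \eqref{dt}, we also
get
\begin{equation}\label{bracket}
  X_t\big(\theta(U_t)\big)=[\theta(U_t),\theta(X_t)]
  \qquad\text{for all $X\in T^{1,0}$ and $t\in\C$.}
\end{equation}

The next lemma uses nilpotency to produce a form which is closed enough for
Stokes' theorem.

\begin{Lem}\label{chi}
  Let $\cP\subset\cC$ be a quaternionic distribution of generic rank $4l$,
  defined as the kernel of an analytic bundle map on $M$. There is a product
  $\chi$ of $4l$ analytic $1$-forms on $M$ such that
  \begin{enumerate}
  \item $\chi$ is generically a positive volume form on $\cP$;
  \item $\gamma\wedge d\chi=0$ for every $(4n-4l-1)$-form $\gamma$ on $M$
    whose contractions with $\cP$ vanish generically.
  \end{enumerate}
\end{Lem}

\begin{proof}
  Let $0=\z_{-1}=\z_0\subset\z_1\subset\dotsb$ be the upper central series
  of $\g$. For $x\in M'$ put $\cc_j=\{u\in\cc:\theta(u_x)\in\z_j\}$. We
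  claim that $\cc_j$ is an $\HH$-submodule independent of $x$, and that
  $\theta(u)$ is constant modulo $\z_{j-2}$ for $u\in\cc_j$.

  We use descending induction, starting from $\cc_j=\cc$ for large $j$.
  Suppose that $\cc_j$ is a submodule independent of $x$, with
  $j\geqslant1$, and let $u=U+\bar U\in\cc_j$. Then $\theta(U)$ takes values
  in $(\z_j)_\C$. By \eqref{thetaU} its differential is
  $[(dh)h^{-1},\theta(U)]$. Since $[[\g,\g],\z_j]\subset\z_{j-2}$, the
  function $\theta(u)$ is constant modulo $\z_{j-2}$. In particular
  $\cc_{j-1}$ is independent of $x$. By \eqref{bracket}, the pairing
  \begin{equation*}
    B\colon\cc_j\times T_xM\to\g/\z_{j-2},\qquad
    B(u,X)=[\theta u,\theta X],
  \end{equation*}
  vanishes on all pairs $(U_t,X_t)$. So $B(\cI u,\cI X)=B(u,X)$ for all
  $\cI\in S^2$, and the left kernel of $B$ is a submodule. As $\theta$ is
  onto, this kernel is $\cc_{j-1}$ when $j\geqslant2$. As $\theta$ is
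  injective, $\cc_0=0$. This proves the claim.

  Refine the $\cc_j$ to a flag of submodules
  $0=\fl_0\subset\fl_1\subset\dots\subset\cc$ with quotients $\HH$. Suppose
  that $\cc_{j-1}\subset\fl_{i-1}\subset\fl_i\subset\cc_j$. By the claim,
  $\theta$ induces a constant injection $\cc_j/\cc_{j-1}\to\g/\z_{j-1}$. So
  there is a real linear map $\lambda_i\colon\g/\z_{j-1}\to\HH$ such that
  $\kappa_i=\lambda_i\circ\theta$ is $\HH$-linear on $\fl_i$ with kernel
  $\fl_{i-1}$. For $u\in\fl_i$ we have
  $\iota_ud\kappa_i=-\lambda_i[\theta u,\theta]=0$.

  Let $S$ be the set of $i$ for which $\cP\cap\fl_i\neq\cP\cap\fl_{i-1}$
  generically. Let $\chi$ be the product over $i\in S$ of the pull-backs by
  $\kappa_i$ of a positive volume form on $\HH$. The map
  $(\kappa_i)_{i\in S}$ is block triangular on $\cP$, with invertible
  $\HH$-linear diagonal blocks. This gives the first property.

  Consider a term of $d\chi$ in which a component of $\kappa_i$ is
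  differentiated, and let $4k$ be the rank of $\cP\cap\fl_i$. The vectors of
  $\cP\cap\fl_i$ annihilate $d\kappa_i$ and all $\kappa_{i'}$ with $i'>i$.
  Only $4k-1$ other factors remain. Hence the contraction of $d\chi$ with a
  full basis of $\cP$ vanishes, which gives the second property.
\end{proof}

\subsection{Recurrence}

A \emph{meromorphic function} will mean a quotient of two real analytic,
complex valued functions on $M$. We call a vector field $u$
\emph{admissible} if $u=X/\rho$, where $X$ is an analytic vector field on
$M$ preserving $\vol$ and $\rho\geqslant0$ is analytic and not identically
zero.

\begin{Lem}\label{rec}
  Let $u$ be admissible, with local flow $\varphi_s$, and let $\phi$ be
  meromorphic. Suppose that for generic $x$ the germ of
  $s\mapsto\phi(\varphi_sx)$ at $0$ is rational. Then $u\phi=0$.
\end{Lem}

\begin{proof}
  By Poincar\'e's theorem almost every point is recurrent for the flow of
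  $X$. Let $x$ be a generic recurrent point, with orbit $\gamma(\tau)$, and
  put $s(\tau)=\int_0^\tau\rho\circ\gamma$. For small $\tau$ we have
  $\phi(\gamma(\tau))=P(s(\tau))$ with $P$ rational. After clearing
  denominators both sides are analytic, so the identity holds for all
  $\tau$.

  Choose $\tau_k\to\infty$ with $\gamma(\tau_k)\to x$. The function $s$ is
  non-decreasing, and each passage near $x$ increases it by a definite
  amount. So $s(\tau)\to\infty$. For small $\tau$ it follows that
  \begin{equation*}
    \phi(\gamma(\tau))=\lim_k\phi(\gamma(\tau_k+\tau))
    =\lim_kP(s(\tau_k+\tau))=P(\infty).
  \end{equation*}
  Thus $u\phi$ vanishes at $x$, and hence on a dense set.
\end{proof}

For $A\in\g$ put $A^L=\theta^{-1}(A)$ on $M'$, and
$A^R=\theta^{-1}(\Ad_{f^{-1}}A)$ on the preimage of $M'$ in $\widetilde M$.
These are the pull-backs of the left- and right-invariant fields on $G$.
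Define
\begin{equation*}
  \n=\{A\in\g:\cG\text{ is constant along }A^R\}.
\end{equation*}
This subspace is stable under the adjoint action of the image of $\pi_1(M)$.
As the degree is non-zero, this image has finite index in $\Gamma$, so it is
Zariski dense in $G$ \cite[Ch.~II]{R}. Hence $\n$ is an ideal, and $\cG$ is
constant along the distribution $\theta^{-1}(\n)$.

\begin{Lem}\label{ideal}
  Let $u$ be admissible. Suppose that $\cG$, and the class of $\theta(u)$
  modulo $\n$, are constant along $u$. Then $\theta(u)$ takes values in
  $\n$.
\end{Lem}

\begin{proof}
  Write $\vartheta$ for $\theta$ modulo $\n$, and put $v=\vartheta(u)$. As
  $v$ is constant along $u$, the forms $\vartheta_s=\varphi_s^*\vartheta$
  satisfy
  \begin{equation*}
    \frac{d}{ds}\vartheta_s=dv-[v,\vartheta_s].
  \end{equation*}
  Since $\g/\n$ is nilpotent, $\vartheta_s$ is polynomial in $s$.

  Let $\phi$ be a meromorphic function which is constant along $u$ and along
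  $\theta^{-1}(\n)$. Then $d\phi=\ell\circ\vartheta$, where the components
  of $\ell$ are the meromorphic functions $A^L\phi$. Pulling back gives
  $d\phi=(\varphi_s^*\ell)\circ\vartheta_s$. As $\vartheta_0$ is onto,
  $\varphi_s^*\ell$ is rational in $s$. By Lemma~\ref{rec}, the functions
  $A^L\phi$ are constant along $u$. They are also constant along
  $\theta^{-1}(\n)$, because $\n$ is an ideal. We can therefore iterate, and
  all derivatives $A_1^L\cdots A_k^L\phi$ are constant along $u$.

  Fix a generic point $x\in\widetilde M$ and put
  $B=\Ad_{f(x)}\theta(u_x)$. The field $B^R$ equals $u$ at $x$ and commutes
  with every $A^L$. So $B^R\phi$ vanishes to infinite order at $x$, and
  hence identically. Applying this to the ratios of the Pl\"ucker
  coordinates of $\cG$ gives $B\in\n$. Thus $\theta(u_x)\in\n$.
\end{proof}

\begin{Lem}\label{kernel}
  We have $\theta(\cC)\subset\n$ and $E_\n\subset Z$, and generically
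  $\Ker E_\n=\cC$.
\end{Lem}

\begin{proof}
  Write $\eta_E^n=\rho\,\Theta$. For a constant field $U$ the form
  $\iota_{\rho U}\vol=\iota_U\eta_E^n\wedge\bar\Theta$ is analytic on $M$
  and closed. So the elements of $\cc$ are admissible, and
  Lemma~\ref{ideal} gives $\theta(\cC)\subset\n$. By \eqref{thetaU},
  $a(U)\in\n_\C$, and therefore $E_\n\subset Z$.

  Put $\mathcal N=\Ker E_\n$, so that $\cC\subset\mathcal N$. By Lemmas
  \ref{liouville} and~\ref{map}, $\theta(\mathcal N)\subset\n$. Hence $\cG$
  is constant along $\mathcal N$. Consider the subspaces
  \begin{equation*}
    \mathcal V=e(\mathcal N^{1,0})=\cG\cap E_\n^\perp\subset E^*.
  \end{equation*}
  Let $U$ be a local section of $\mathcal N^{1,0}$ and $X$ a $(1,0)$-field.
  By \eqref{closed}, $X(e(U))$ lies in $\cG$. It also lies in the fixed
  space $E_\n^\perp$, so it lies in $\mathcal V$. The same argument with
  $e\circ J$ treats derivatives of type $(0,1)$. So $\mathcal V$ is constant
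  near a generic point. By analyticity this constant subspace lies in
  $\cG(x)$ for all $x\in M'$. Hence $\mathcal V\subset C$ and
  $\mathcal N\subset\cC$.
\end{proof}

\subsection{The kernel foliation}

Let $4r$ be the largest rank attained at any point by a form in $dZ_\R$.
Choose $\alpha\in Z_\R$ such that $F=d\alpha$ attains it. We allow $r=0$.
Generically $\cF=\Ker F$ is an integrable quaternionic distribution, so its
leaves are hypercomplex manifolds. Put $\cP=\cF\cap\cC$, and let $4m$ be the
generic rank of $\cF/\cP$.

For $\beta\in Z_\R$ we have $(F+\varepsilon\,d\beta)^{2r+1}=0$ for all
$\varepsilon$. Therefore
\begin{equation}\label{max}
  F^{2r}\wedge d\beta=0,
\end{equation}
and $\beta$ is closed on the leaves. On a small piece $L$ of a leaf, the
primitives of these forms give a triholomorphic map to $Z_\R^*$, which is
affine. It is thus a submersion
\begin{equation*}
  \psi\colon L\to Q\cong\HH^m
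\end{equation*}
to an affine quaternionic subspace, and its fibres are tangent to $\cP$. On
$L$, the elements of $Z_\R$ are pull-backs of constant forms on $Q$.

Let $\beta_i$ be a basis of $Z_\R$ over $\HH$, and put
$\omega=\sum(\beta_i\wedge I\beta_i+J\beta_i\wedge K\beta_i)$. On $L$ this
is the pull-back of the K\"ahler form of a flat hyperhermitian metric on
$Q$. Let $\chi$ be the form given by Lemma~\ref{chi} for $\cP$. By
Lemma~\ref{sign},
\begin{equation}\label{rho}
  (-1)^rF^{2r}\wedge\omega^{2m}\wedge\chi=\rho\,\vol
\end{equation}
with $\rho$ analytic and generically positive.

For the rest of this subsection assume that $m\geqslant1$. For an analytic
$1$-form $\beta$ on $M$ which vanishes on $\cC$, define $X_\beta$ by
\begin{equation*}
  \iota_{X_\beta}\vol=2m(-1)^r\beta\wedge F^{2r}\wedge\omega^{2m-1}
  \wedge\chi.
\end{equation*}
Then $u_\beta=X_\beta/\rho$ is the section of $\cF$ determined by
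$(\iota_{u_\beta}\omega-\beta)|_\cF=0$ and $\iota_{u_\beta}\chi=0$. By
\eqref{max} and Lemma~\ref{chi},
\begin{equation}\label{div}
  (\dive X_\beta)\,\vol=2m(-1)^rd\beta\wedge F^{2r}\wedge\omega^{2m-1}
  \wedge\chi.
\end{equation}
So for $\beta\in Z_\R$ the field $u_\beta$ is admissible. These fields
project under $\psi$ to the constant fields on $Q$, and they span $\cF$
modulo $\cP$.

\begin{Lem}\label{gauss}
  The Gauss map is constant along $\cF$.
\end{Lem}

\begin{proof}
  Since $\cG\supset C$, it is equivalent to study the image $\cG/C$ of
  $e_0\colon T^{1,0}M\to Z^*$. Fix a generic point $x$ and a small piece $L$
  of its leaf. Choose $a_1,\dots,a_{2m}\in Z$ independent on $\cF_x$. On $L$
  we have $a_i=dz_i$, where the $z_i$ are complex affine coordinates on $Q$.
  As $\cG$ is constant along $\cP$, its restriction to $L$ has the form
  $\Phi(z,\bar z)$, with $\Phi(z,\tilde z)$ holomorphic on a polydisc. We
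  claim that $\Phi$ is rational.

  Complexify $M$ near $x$ as a neighbourhood of $(x,x)$ in
  $M\times\overline M$, and extend all analytic objects holomorphically. Fix
  $y\in\overline L$ near $x$. On the slice $M\times\{y\}$ the form $e_0$ is
  holomorphic and closed, say $e_0=dw$. The distribution $\cF^{1,0}$
  foliates the slice, and $L\times\{y\}$ is a leaf. The space
  $e_0(\cF^{1,0})$ is constant along each leaf, so $w$ maps leaves onto open
  subsets of affine subspaces. Extend the $z_i$ to the slice as the
  components $\langle w,a_i\rangle$, adjusting $w$ by a constant. With
  transverse coordinates $\zeta$ we then have
  \begin{equation*}
    w=w_0(\zeta)+\sum_iz_iw_i(\zeta).
  \end{equation*}
  Along $L\times\{y\}$ the image of $dw$ is spanned by the vectors $w_i$ and
  $\partial_{\zeta_k}w_0+\sum_iz_i\partial_{\zeta_k}w_i$, which are affine
  in $z$. Hence $\Phi$ is rational in $z$ for each fixed $\tilde z$.

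  On $L$ the forms $a_i\circ J$ are constant linear combinations of the
  $d\bar z_i$. The same argument with $e_0\circ J$ on the slices
  $\{y\}\times\overline M$ thus shows that $\Phi$ is rational in $\tilde z$
  for each fixed $z$. By Hurwitz's theorem, a holomorphic function on a
  polydisc which is rational in each variable separately is rational
  \cite[Ch.~IX]{BM}. This proves the claim.

  For $\beta\in Z_\R$ the coordinates $z_i$ are affine functions of time
  along the orbits of $u_\beta$. Lemma~\ref{rec} now shows that $\cG$ is
  constant along $u_\beta$.
\end{proof}

\begin{Lem}\label{leafpot}
  The iterated potentials of $Z$ are constant along $\cF$.
\end{Lem}

\begin{proof}
  Suppose that this holds for the functions in $R_j$. Let $g$ be real with
  $\partial\partial_Jg\in R_j$. By Lemma~\ref{liouville}, $g$ is constant
  along $\cC$, so on $L$ it descends to $Q$. There $\partial\partial_Jg$ has
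  constant coefficients by the induction hypothesis, so the Laplacian of $g$
  is constant. Put $X=X_{Idg}$. By \eqref{div}, $\dive X=c\rho$, where $c$
  is a meromorphic function which is constant along $\cF$.

  By analyticity, $\dive X=c(x)\rho$ along the whole orbit of a generic
  point $x$. The time-one flow of $X$ therefore maps the set $\{c>0\}$ into
  itself, up to a null set, with Jacobian greater than $1$. As the volume is
  finite, this set is empty. Reversing time gives $c=0$. Hence
  \begin{equation*}
    0=\int_M(Xg)\,\vol
    =2m(-1)^r\int_Mdg\wedge Idg\wedge F^{2r}\wedge\omega^{2m-1}\wedge\chi.
  \end{equation*}
  With the sign included, the integrand is non-negative. At a generic point
  it vanishes only if $dg|_\cF=0$.
\end{proof}

\subsection{The main result}

\begin{Theo}
  Let $M$ be a compact connected HKT manifold with holomorphically trivial
  canonical bundle, and let $f_0\colon M\to\Gamma\backslash G$ be a
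  continuous map of non-zero degree to a nilmanifold of the same dimension.
  Then $G$ has a left-invariant abelian hypercomplex structure for which
  $f_0$ is homotopic to a triholomorphic covering map.
\end{Theo}

\begin{proof}
  We keep the notation above, and show first that $m=0$. Suppose not. Since
  $E_\n\subset Z$, Lemmas \ref{map} and~\ref{leafpot} show that $\mu$ and
  $\xi$ are constant modulo $\n_\C$ along $\cF$. By \eqref{gauge},
  \begin{equation}\label{onF}
    \theta'\equiv\Ad_ha\pmod{\n_\C}\qquad\text{on }\cF.
  \end{equation}
  For $\beta\in Z_\R$, the class of $\theta(u_\beta)$ modulo $\n$ is
  therefore constant along the leaves. By Lemmas \ref{gauss}
  and~\ref{ideal}, $\theta(u_\beta)\in\n$. Also $\theta(\cP)\subset\n$ by
  Lemma~\ref{kernel}, so $\theta(\cF)\subset\n$. As $\cF$ is quaternionic,
  \eqref{onF} now gives $\cF\subset\Ker E_\n=\cC$. This contradicts
  $m\geqslant1$.

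  Thus $\cF=\cP\subset\cC$. Suppose that $r\geqslant1$. Since $\alpha$
  vanishes on $\cC$, the contractions of $\alpha\wedge F^{2r-1}$ with $\cP$
  vanish. By Lemma~\ref{chi},
  \begin{equation*}
    F^{2r}\wedge\chi=d\big(\alpha\wedge F^{2r-1}\wedge\chi\big).
  \end{equation*}
  Integrating over $M$ contradicts \eqref{rho}. Hence $r=0$, and
  $\cC=\cF=TM$.

  It follows that $Z=0$, so $\cG=C=E^*$ and $E_\R$ has dimension $4n$. By
  Lemma~\ref{contract}, $\mu$ and $h$ are constant. The components of
  $\theta$ therefore lie in $E_\R$, and they form a basis of it. As $E_\R$
  is stable under $I$ and $J$, there are constant endomorphisms $I_0$ and
  $J_0$ of $\g$ with
  \begin{equation*}
    \theta\circ I=I_0\circ\theta,\qquad\theta\circ J=J_0\circ\theta.
  \end{equation*}
  They satisfy the quaternion identities. Since $d\theta$ is invariant,
  $[I_0A,I_0B]=[J_0A,J_0B]=[A,B]$ for all $A,B\in\g$. So the Nijenhuis
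  tensors vanish, and $I_0$, $J_0$ define an abelian hypercomplex structure
  on $G$. The map $f$ is triholomorphic, hence affine, hence of constant
  rank. It is thus a local diffeomorphism of compact manifolds, and so a
  covering.
\end{proof}

By \cite{BDV}, a nilmanifold with an abelian hypercomplex structure has a
left-invariant HKT metric, and every such metric is balanced. This gives the
first statement below. For the second, note that the classes can be chosen
integral, and then they define a map of non-zero degree to a torus.

\begin{Cor}
  Let $M^{4n}$ be a compact connected HKT manifold with holomorphically
  trivial canonical bundle.
  \begin{enumerate}
  \item If $M$ maps to a nilmanifold with non-zero degree, then it admits a
    balanced HKT metric.
  \item If $4n$ classes in $H^1(M,\R)$ have non-zero product, then $M$ is
    the quotient of $\HH^n$ by a lattice of translations. In particular, if
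    $M$ is homotopy equivalent to a torus, then $(M,I)$ is a complex torus.
    \qed
  \end{enumerate}
\end{Cor}

\begin{Rem}
  Among closed manifolds which map to a nilmanifold with non-zero degree,
  those carrying an HKT structure with trivial canonical bundle are exactly
  the nilmanifolds whose Lie algebra admits an abelian hypercomplex
  structure. This excludes exotic tori. It also excludes nilmanifolds whose
  Lie algebra has a centre of dimension not divisible by $4$, because an
  abelian structure preserves the centre.

  The corresponding statement for complex manifolds is false. Calabi
  constructed complex structures with trivial canonical bundle on
  $\Sigma\times T^4$, for surfaces $\Sigma$ of odd genus at least $3$ (see
  \cite[Theorem~5.1]{C1}), and these manifolds map to $T^6$ with degree one.
\end{Rem}

\begin{thebibliography}{COP}

\bibitem[AV]{AV} S. Alesker, M. Verbitsky: \emph{Quaternionic
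  Monge--Amp\`ere equation and Calabi problem for HKT-manifolds}, Israel J.
  Math. 176 (2010), p. 109--138

\bibitem[BDV]{BDV} M.L. Barberis, I.G. Dotti, M. Verbitsky: \emph{Canonical
  bundles of complex nilmanifolds, with applications to hypercomplex
  geometry}, Math. Res. Lett. 16 (2009), p. 331--347

\bibitem[BG]{BG} C. Benson, C.S. Gordon: \emph{K\"ahler and symplectic
  structures on nilmanifolds}, Topology 27 (1988), p. 513--518

\bibitem[BM]{BM} S. Bochner, W.T. Martin: \emph{Several complex variables},
  Princeton University Press, 1948

\bibitem[Bo]{Bo} C.P. Boyer: \emph{A note on hyperhermitian four-manifolds},
  Proc. Amer. Math. Soc. 102 (1988), p. 157--164

\bibitem[BS]{BS} B. Banos, A. Swann: \emph{Potentials for hyper-K\"ahler
  metrics with torsion}, Classical Quantum Gravity 21 (2004), p. 3127--3135

\bibitem[C1]{C1} F. Catanese: \emph{Deformation types of real and complex
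  manifolds}, arXiv:math/0111245

\bibitem[C2]{C2} F. Catanese: \emph{Deformations in the large of some
  complex manifolds, I}, arXiv:math/0307067

\bibitem[COP]{COP} F. Catanese, K. Oguiso, T. Peternell: \emph{On volume
  preserving complex structures on real tori}, arXiv:0912.5313

\bibitem[DF]{DF} I.G. Dotti, A. Fino: \emph{HyperK\"ahler torsion structures
  invariant by nilpotent Lie groups}, Classical Quantum Gravity 19 (2002),
  p. 551--562

\bibitem[DV]{DV} M. Duflo, M. Vergne: \emph{Une propri\'et\'e de la
  repr\'esentation coadjointe d'une alg\`ebre de Lie}, C. R. Acad. Sci.
  Paris 268 (1969), p. A583--A585

\bibitem[F]{F} H. Furstenberg: \emph{A note on Borel's density theorem},
  Proc. Amer. Math. Soc. 55 (1976), p. 209--212

\bibitem[GH]{GH} P. Griffiths, J. Harris: \emph{Algebraic geometry and local
  differential geometry}, Ann. Sci. \'Ecole Norm. Sup. 12 (1979),
  p. 355--452

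\bibitem[GLV]{GLV} G. Grantcharov, M. Lejmi, M. Verbitsky: \emph{Existence
  of HKT metrics on hypercomplex manifolds of real dimension 8}, Adv. Math.
  320 (2017), p. 1135--1157

\bibitem[GM]{GM} W.M. Goldman, J.J. Millson: \emph{The deformation theory of
  representations of fundamental groups of compact K\"ahler manifolds},
  Publ. Math. IH\'ES 67 (1988), p. 43--96

\bibitem[GP]{GP} G. Grantcharov, Y.S. Poon: \emph{Geometry of hyper-K\"ahler
  connections with torsion}, Comm. Math. Phys. 213 (2000), p. 19--37

\bibitem[H]{H} K. Hasegawa: \emph{Minimal models of nilmanifolds}, Proc.
  Amer. Math. Soc. 106 (1989), p. 65--71

\bibitem[PV]{PV} A. Pipitone Federico, M. Verbitsky: \emph{Exotic
  hypercomplex structures on a torus do not exist}, arXiv:2506.18179

\bibitem[R]{R} M.S. Raghunathan: \emph{Discrete subgroups of Lie groups},
  Springer-Verlag, 1972

\bibitem[V1]{V1} M. Verbitsky: \emph{Hypercomplex varieties}, Comm. Anal.
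  Geom. 7 (1999), p. 355--396

\bibitem[V2]{V2} M. Verbitsky: \emph{HyperK\"ahler manifolds with torsion,
  supersymmetry and Hodge theory}, Asian J. Math. 6 (2002), p. 679--712

\bibitem[V3]{V3} M. Verbitsky: \emph{Hypercomplex manifolds with trivial
  canonical bundle and their holonomy}, arXiv:math/0406537

\bibitem[V4]{V4} M. Verbitsky: \emph{Balanced HKT metrics and strong HKT
  metrics on hypercomplex manifolds}, Math. Res. Lett. 16 (2009),
  p. 735--752

\end{thebibliography}
\end{document}
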